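# Necessary and sufficient conditions for uniform convergence to the local times of linear fractional stable motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the classes of functions for which additive functionals of a partial sum process converge uniformly to the local time of a linear fractional stable motion. For a class with an integrable Lipschitz envelope, convergence holds over the whole real line if and only if the translates of the class (and, for random bandwidths, its dilations) are Glivenko–Cantelli, and the bandwidth meets the condition familiar from independent sampling. This follows from a comparison theorem that transfers uniform laws, in both directions, between the partial sum process and a Poisson sample. That theorem allows the class to vary with the sample size, and imposes no entropy or smoothness condition on it.

## 1. Introduction

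Suppose that $x_t$ is the partial sum of a linear process, and that $d_n^{-1}x_{\lfloor nr\rfloor}$ has a linear fractional stable motion $X$ as its finite-dimensional limit. The asymptotic theory of kernel estimators in the regression $y_t=m_0(x_t)+u_t$ rests on the convergence
$$
\frac{d_n}{nh_n}\sum_{t=1}^n f\Big(\frac{x_t-d_na}{h_n}\Big)\rightsquigarrow \mathcal L(a)\int f, \tag{1.1}
$$
where $\mathcal L$ is the local time of $X$. At finitely many points $a$, (1.1) asks little more of $f$ than that it be bounded and integrable [Jeganathan (2004), Wang and Phillips (2009)].

Estimation of $m_0$ over the range of the data requires (1.1) to hold uniformly. For random walks, such results go back to Borodin and to Perkins; see Borodin and Ibragimov (1995), Chapter V. For correlated increments, the most general result known to us is Theorem 3.1 of Duffy (2016), applied in Duffy (2017). It gives uniformity over $f\in\mathscr F$ and over compact sets of $a$, for random bandwidths with $nh_n/(d_n\log^2n)\to\infty$. The class $\mathscr F$ must have finite continuous bracketing numbers, and a Lipschitz envelope with a finite moment of positive order. Uniformity over $a\in\mathbb R$ further requires the extremes of the sample to converge. Liu, Chan and Wang (2014) treat a single $f$ under a strong approximation hypothesis. All of these conditions are only sufficient.

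The purpose of this paper is to find conditions that are also necessary, in exactly the model of Duffy (2016). Our answer is that, for uniform laws of large numbers, $\{x_t\}$ behaves as an independent sample. Theorem 3.2 compares the two over general classes of functions. Theorem 3.1 converts this comparison into an explicit criterion for (1.1).

For stationary sequences, uniform laws carry over from independent sampling under absolute regularity [Nobel and Dembo (1993)], and for Vapnik–Chervonenkis classes under ergodicity [Adams and Nobel (2010)]. Our process is neither stationary nor, in general, Markov, and the limit is random. We couple it to a Poisson process by the soft local time method of Popov and Teixeira (2015), which de Bernardini, Gallesco and Popov (2018) used to compare Markov chains with independent samples. Necessity needs a further idea. The innovations may be singular, so a rich class can distinguish neighbouring observations from independent ones, and their contributions might cancel. We exclude this by a deconvolution.

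Section 2 describes the model and Section 3 states the results. Section 4 outlines the proofs and states the auxiliary results, and Section 5 gives an application to series estimation. The theorems are proved in Sections 6 and 7, and the auxiliary results in Sections 8 and 9.

### 1.1. Notation

We write $\rightsquigarrow$ for weak convergence, and $\ell_\infty(Q)$ for the bounded functions on $Q$ with the uniform norm. Constants $C,c>0$ may change from line to line, $a\lesssim b$ means $a\le Cb$, and "w.p.a.1" means with probability approaching one. For a class $\mathscr G$, set $\|\mathscr G\|_1:=\sup_g\int|g|$, $\|\mathscr G\|_\infty:=\sup_{g,x}|g(x)|$ and $|\mathscr G|:=\{|g|:g\in\mathscr G\}$. Let $\varphi(x):=(1-|x|)_+$ and $\varphi_b:=b^{-1}\varphi(\cdot/b)$.

A class $\{g_\theta\}$ is *admissible* if $\theta$ ranges over a Borel subset of a Polish space and $(\theta,x)\mapsto g_\theta(x)$ is a real-valued Borel function. The suprema below are then universally measurable, and approximate maximizers can be chosen measurably [Bertsekas and Shreve (1978), Propositions 7.47 and 7.50].

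## 2. Model and assumptions

The following is Assumption 1 of Duffy (2016). It is maintained throughout.

**Assumption 1.** (i) $\{\varepsilon_t\}$ is i.i.d., with characteristic function $\psi\in L^{p_0}$ for some $p_0\geq1$. For some $\alpha\in(0,2]$ and slowly varying $\{\varrho_k\}$, $(n^{1/\alpha}\varrho_n)^{-1}\sum_{t=1}^n\varepsilon_t$ converges to a strictly $\alpha$-stable law of unit scale, symmetric if $\alpha=1$.

(ii) $x_t=\sum_{s=1}^tv_s$, where $v_t=\sum_{k\ge0}\phi_k\varepsilon_{t-k}$, and one of the following holds:

- (a) $\alpha>1$, $\sum|\phi_k|<\infty$ and $\phi:=\sum\phi_k\ne0$, in which case $H:=1/\alpha$;
- (b) $\phi_k\sim k^{H-1-1/\alpha}\pi_k$, with $\pi_k>0$ slowly varying and $1/\alpha<H<1$;
- (c) $\phi_k$ is of this form with $0<H<1\wedge(1/\alpha)$, and $\sum\phi_k=0$.

Let $c_k:=|\phi|$ in case (a), and $c_k:=|H-1/\alpha|^{-1}k^{H-1/\alpha}\pi_k$ otherwise. Then $a_k:=\sum_{j\le k}\phi_j\sim\pm c_k$, with a fixed sign. The sequences
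$$d_k:=k^{1/\alpha}c_k\varrho_k,\qquad e_k:=k/d_k$$
are regularly varying with indices $H$ and $1-H$; put $d_0=e_0=1$. The finite-dimensional distributions of $X_n(r):=d_n^{-1}x_{\lfloor nr\rfloor}$ converge to those of a linear fractional stable motion $X$ with parameters $(H,\alpha)$ [Kasahara and Maejima (1988); Duffy (2016), Proposition 2.1].

We fix $\beta\in(0,1]$ such that
$$\mathbb E|\varepsilon_0|^\beta+\mathbb E|v_0|^\beta<\infty. \tag{2.1}$$
Such a $\beta$ exists because $\mathbb E|\varepsilon_0|^p$ and $\sum|\phi_k|^p$ are finite for $p$ slightly below $\alpha$, and $\mathbb E\varepsilon_0=0$ if $\alpha>1$.

Let $\mathcal F_t:=\sigma(\varepsilon_s,s\le t)$. For $0\le u\le t$, the variable
$$z_{u,t}:=x_t-\sum_{i=u+1}^ta_{t-i}\varepsilon_i$$
is $\mathcal F_u$-measurable. By Hölder's inequality, a linear combination of the innovations with at least $p_0$ nonzero coefficients has an integrable characteristic function. We may thus fix an even integer $K\ge p_0$ such that, for all $k\ge K$, $a_k\neq0$ and $x_k-z_{0,k}$ has a bounded continuous density $p_k$. The innovations themselves need not have a density.

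## 3. A characterization of the uniform law

Define
$$\mathcal L_n^f(a,h,r):=\frac1{e_nh}\sum_{t=1}^{\lfloor nr\rfloor}f\Big(\frac{x_t-d_na}{h}\Big),\qquad \mathcal L_n(a,r):=\mathcal L_n^\varphi(a,1,r),$$
and let $\mathcal L(a,r)$ be the local time of $X$ on $[0,r]$. We are concerned with the convergence
$$\mathcal L_n^f(a,h_n,r)\rightsquigarrow\mathcal L(a,r)\int f. \tag{3.1}$$

**Assumption 2.** $\mathscr H_n=[\underline h_n,\overline h_n]$, where $0<\underline h_n\le\overline h_n=o(d_n)$.

**Assumption 3.** $\mathscr F$ is admissible, $0<\|\mathscr F\|_1<\infty$, and $\sup_{f\in\mathscr F}\int_{|x|>M}|f|\to0$ as $M\to\infty$.

We say that *the uniform law holds* if (3.1), with $r=1$, holds in $\ell_\infty(\mathscr F\times\mathbb R)$ for every random sequence with $h_n\in\mathscr H_n$ w.p.a.1. Put
$$\mathscr F[I]:=\{f((\cdot-y)/h):f\in\mathscr F,\ y\in\mathbb R,\ h\in I\}.$$
Let $\mathscr F^*:=\mathscr F[\{1\}]$ if $\underline h_n=\overline h_n$ for all large $n$, and $\mathscr F^*:=\mathscr F[[1,2]]$ otherwise. A class is *Glivenko–Cantelli* if $\mathbb E\sup_g|m^{-1}\sum_{i\le m}g(u_i)-\int_0^1g|\to0$ for i.i.d. uniform variables $u_i$ on $[0,1]$. Talagrand (1987) gives a combinatorial description of such classes.

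**Theorem 3.1.** *Suppose Assumptions 1–3 hold.*

(i) *If the uniform law holds, then $\|\mathscr F\|_\infty<\infty$ and*

- (G) *$\mathscr F^*$ is Glivenko–Cantelli;*
- (B) *$e_n\underline h_n/\log n\to\infty$.*

(ii) *Conversely, suppose that $|f|\le F$ for all $f\in\mathscr F$, where $F$ is integrable and Lipschitz. Then* (G) *and* (B) *imply*
$$\sup_{f\in\mathscr F,\ a\in\mathbb R,\ h\in\mathscr H_n,\ r\in[0,1]}\Big|\mathcal L_n^f(a,h,r)-\mathcal L_n(a,r)\int f\Big|=o_p(1). \tag{3.2}$$
*The uniform law then holds, and indeed* (3.1) *holds in $\ell_\infty(\mathscr F\times\mathbb R\times[0,1])$.*

**Remark 3.1.** If the members of $\mathscr F$ vanish outside a fixed compact set, the envelope condition is just boundedness. The uniform law then holds if and only if $\mathscr F$ is bounded and (G) and (B) hold.

**Remark 3.2.** Condition (B) is the usual requirement for independent data [see Einmahl and Mason (2005)], with $h_n/d_n$ as the bandwidth. Nothing is assumed about the extremes of $\{x_t\}$, so $X$ may have unbounded paths. Duffy (2016) anticipated that both the moment condition on $F$ and boundedness could be relaxed. On the whole line, the first can be dropped and the second cannot.

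**Example 3.1 (Continuous brackets).** Let $f$ be continuous and vanish at infinity. Its translates and dilations by $h\in[1,2]$ are equicontinuous and bounded, so (G) holds for finitely many such functions. Now let $\mathscr F$ have an integrable Lipschitz envelope $F$, and suppose it is covered, for each $\delta>0$, by finitely many continuous brackets of $L^1$ size $\delta$. Truncate the endpoints of the brackets at $\pm F$, apply (3.2) to them, and let $\delta\to0$. This gives (3.2) for $\mathscr F$ under (B), whether or not $\mathscr F$ is admissible. Theorem 3.1 therefore contains the theorem of Duffy (2016).

**Example 3.2 (No continuous brackets).** Let $\mathscr F=\{\mathbf 1_{E_k}\}_{k\ge2}$, where $E_k:=\{x\in[0,1]:\operatorname{dist}(kx,\mathbb Z)\le\delta_k\}$ and $\delta_k\to0$. A continuous bracket containing infinitely many members has size at least one, so the bracketing condition fails.

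If $\delta_k=k^{-\tau}$ with $\tau>0$, then (G) nevertheless holds. Within $[0,1]$, each image $y+hE_k$, $h\in[1,2]$, lies in one of $k^C$ sets of measure at most $Ck^{-\tau}$. The probability that one of these, with $k\ge k_0$, contains a fraction $\delta$ of $m$ uniform points is at most $\sum_{k\ge k_0}k^C2^m(Ck^{-\tau})^{\delta m}$. For large $k_0$ this tends to zero as $m\to\infty$. The finitely many remaining functions can be bracketed.

If $\delta_k=1/\log k$, Dirichlet's approximation theorem places any finite subset of $[0,1]$ in infinitely many $E_k$. Thus (G) fails, and with it the uniform law, for every bandwidth.

**Example 3.3 (The envelope).** The Lipschitz condition on $F$ cannot be weakened to uniform continuity. Let $O$ be a dense open set with $\int_Oe^{|x|}dx<\infty$. Every finite set has arbitrarily distant translates inside $O$. By compactness, there is a compact $O_n\subset O\cap(n,\infty)$ containing a translate of every set of at most $n$ points in $[-n^{2/\beta},n^{2/\beta}]$.

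Choose continuous, compactly supported $f_n$ with $\mathbf 1_{O_n}\le f_n\le\mathbf 1_{O}$, and set $f:=\sup_{n\ge3}f_n/\log n$. Then $f$ is continuous, vanishes at infinity and has moments of all orders. Conditions (G) and (B) hold with $h_n=1$. Yet by (2.1), $\sup_a\mathcal L_n^f(a,1,1)\ge d_n/\log n$ w.p.a.1.

Theorem 3.1 is deduced from a result that needs no envelope. Write
$$\mathcal S_ug:=\sum_{t=1}^ug(x_t),\qquad \Lambda_u(x):=\sum_{t=1}^u\varphi(x-x_t),\qquad\Lambda_ug:=\int g\Lambda_u,$$
so that $\Lambda_{\lfloor nr\rfloor}(d_na)=e_n\mathcal L_n(a,r)$. Let $\Pi$ be a unit rate Poisson process on $\mathbb R\times(0,\infty)$. For a Borel subset $A$ of this half-plane, put
$$\Pi_Ag:=\sum_{(x,v)\in\Pi\cap A}g(x),\qquad\tilde\Pi_Ag:=\Pi_Ag-\int_Ag(x)\,dx\,dv,\qquad Z(A,\mathscr G):=\sup_{g\in\mathscr G}|\tilde\Pi_Ag|.$$
Given classes $\mathscr G_n$ and an interval $S$, the errors for the observed sample and for a Poisson sample of rate $e_n$ are
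$$\Delta_n(S,u):=e_n^{-1}\sup_{g\in\mathscr G_n}|(\mathcal S_u-\Lambda_u)(g\mathbf 1_S)|,\qquad R_n(S):=e_n^{-1}\mathbb EZ(S\times(0,e_n],\mathscr G_n).$$

**Theorem 3.2.** *Suppose Assumption 1 holds, and let $\mathscr G_n$ be admissible with $\|\mathscr G_n\|_1\le1$.*

(i) *If $S_n$ are bounded intervals, $\|\mathscr G_n\|_\infty=o(e_n)$ and $R_n(S_n)\to0$, then $\max_{u\le n}\Delta_n(S_n,u)=o_p(1)$.*

(ii) *If each $\mathscr G_n$ is closed under translations and $\Delta_n(\mathbb R,n)=o_p(1)$, then $\|\mathscr G_n\|_\infty=o(e_n)$ and $R_n([0,d_n])\to0$.*

(iii) *If each $\mathscr G_n$ is closed under translations and $\max_{t\le n}|x_t|=O_p(d_n)$, then*
$$\Delta_n(\mathbb R,n)=o_p(1)\iff R_n([0,d_n])\to0 .$$

**Remark 3.3.** Suppose $\max_{t\le n}|x_t|=O_p(d_n)$, as when the extremes of $X_n$ converge. Part (iii) and Lemma 6.1 then characterize the uniform law for *every* class satisfying Assumption 3: it holds if and only if $R_n([0,d_n])\to0$ for the class (6.1).

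**Remark 3.4.** The hypothesis on the range cannot be removed from (iii). Let $N_n$ be the largest number of observations that are pairwise more than $d_n$ apart. When $\alpha<2$ and $H<1/\alpha$, $X$ is unbounded [Samorodnitsky and Taqqu (1994), Example 10.2.5], so $N_n$ is not tight. Choose $m_n\to\infty$ with $\limsup\mathbb P(N_n\ge m_n)>0$. Let $\mathscr G_n$ consist of the functions $e_nm_n^{-1}\mathbf 1_E$, where the points of the finite set $E$ are pairwise more than $d_n$ apart. Then $R_n([0,d_n])\le m_n^{-1}$, while $\Delta_n(\mathbb R,n)\ge N_n/m_n$.

For classes without a Lipschitz envelope, and samples whose range is not $O_p(d_n)$, we thus have a necessary condition and a sufficient one, but no characterization.

## 4. Outline of proof and auxiliary results

### 4.1. Outline of proof

Given the past, an observation $K$ steps ahead has a bounded density. Proposition 4.2 shows that sums of such densities are close to a multiple of $\Lambda_n$. Proposition 4.3 then traps each subsequence $\{x_{i+jK}\}_j$ between two nearly equal subsets of a Poisson process. This yields sufficiency.

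For necessity, we couple the path so that it has a fixed chance of passing through each Poisson point in a box, and choose $g$ to be as bad as possible for those points. Given the Poisson process, the rest of the path contributes absolutely continuous terms, together with a fixed measure around each chosen point. That measure can be inverted up to a bounded density. The Poisson error therefore appears in the error for $\{x_t\}$.

### 4.2. Key auxiliary results

**Proposition 4.1.** *$X$ has a jointly continuous local time vanishing as $|a|\to\infty$, and $\mathcal L_n\rightsquigarrow\mathcal L$ in $\ell_\infty(\mathbb R\times[0,1])$.*

Call random functions $D_n:\mathbb R\to[0,\infty]$ *negligible* if
$$n^C\int(D_n(x)-\delta e_n)_+dx=o_p(1)\quad\text{for all }\delta,C>0 .$$
This property survives addition and, by Jensen's inequality, convolution with probability densities. It holds if $\sup_xD_n=o_p(e_n)$. It also holds if, for some $c>0$ and every $m$, $\int\mathbb ED_n^{2m}\le C_md_n(e_nn^{-c})^{2m}$.

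Fix integers $L\ge1$ and $i\ge0$, and put $t_j:=i+jL$ and $J_n:=\max\{j:t_j\le n\}$. Call $w\geq0$ *regular* if it is bounded and $\int(1+|x|^\beta)w<\infty$.

**Proposition 4.2.** *Let $w$ be regular, $s\ge0$ an integer, and $\{\mathcal A_j\}$ a filtration with $\mathcal F_{t_j}\subset\mathcal A_j$. Let $q_j\ge0$ be $\mathcal A_{j+1}$-measurable random functions such that, for every $x$ and $m\geq 1$,*
$$\mathbb E[q_j(x)\mid\mathcal A_j]=w(x-z_{t_j,t_j+s}),\qquad\mathbb E[q_j(x)^m\mid\mathcal A_j]\le C_mw(x-z_{t_j,t_j+s}).$$
*Then $\max_{J\le J_n}|\sum_{j<J}q_j-L^{-1}\Lambda_{t_J}\int w|$ is negligible. Consequently, uniformly over $\|g\|_1\le C$ and $\|g\|_\infty\le Cn$,*
$$\int g\sum_{j<J_n}q_j=L^{-1}\Lambda_ng\int w+o_p(e_n). \tag{4.1}$$

Next let $B_j:=(\varepsilon_{t_j+1},\dots,\varepsilon_{t_{j+1}})$. Suppose that the pairs $(U_j,B_j)$, $j\ge0$, are i.i.d. and independent of $\mathcal F_{t_0}$, and that $U_j$ has a regular density $w$. Put $y_j:=z_{t_j,t_{j+1}}+U_j$. For $\delta>0$ and a function $\omega\ge0$, define
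$$A_\omega^\pm:=\{(x,v):0<v\le e_n(\omega(x/d_n)\pm2\delta)\}.$$

**Proposition 4.3.** *These variables and $\Pi$ can be defined on one space so that the following hold.*

(i) *Let $\mathcal H_j$ be generated by $\Pi$, $\mathcal F_{t_0}$ and $(U_l,B_l)_{l<j}$. Then $U_j$ is $\mathcal H_j$-measurable, and the law of $B_j$ given $\mathcal H_j$ is its law given $U_j$.*

(ii) *For each $\delta>0$ there is a finite set $\mathscr W$ of bounded continuous functions $\omega\ge0$ such that, for large $n$, the following event has probability at least $1-\delta$. For each $J\le J_n$, some $\omega\in\mathscr W$ satisfies $\sup_a|L^{-1}\mathcal L_n(a,t_J/n)-\omega(a)|\le\delta$ and*
$$\Big|\sum_{j<J}g(y_j)-L^{-1}\Lambda_{t_J}g-\tilde\Pi_{A_\omega^-}g\Big|\le\tilde\Pi_{A_\omega^+\setminus A_\omega^-}|g|+7\delta e_n\|g\|_1 \tag{4.2}$$
*for all integrable $g$ with $\Pi_{A^+_\omega}|g|<\infty$.*

Finally, we record some standard facts. Attach independent random signs $\sigma$ to the points of $\Pi$, and let $\mathfrak R(A,\mathscr G):=\mathbb E\sup_g|\sum_{\Pi\cap A}\sigma g(x)|$.

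**Lemma 4.1.** *Let $A$ be bounded, and $\mathscr G$ an admissible class of locally integrable functions.*

(i) *$\mathbb EZ(A,\mathscr G)$ is increasing and subadditive in $A$, and invariant under vertical shifts of $A$.*

(ii) *$\frac12\mathfrak R(A,\mathscr G)\le\mathbb EZ(A,\mathscr G)\le2\mathfrak R(A,\mathscr G)$, and $\mathbb EZ(A,|\mathscr G|)\le8\mathbb EZ(A,\mathscr G)$.*

(iii) *If $\mathscr G$ is bounded, then $\operatorname{Var}Z(A,\mathscr G)\lesssim\|\mathscr G\|_\infty\{\sup_g\int_A|g|+\mathbb EZ(A,\mathscr G)\}$.*

*Proof.* Part (i) follows from Jensen's inequality and the triangle inequality. The signed sum is the difference of two independent Poisson sums of half the intensity, which gives the first inequalities in (ii). The last then follows from the contraction principle $\mathfrak R(A,|\mathscr G|)\le2\mathfrak R(A,\mathscr G)$ [Ledoux and Talagrand (1991), Theorem 4.12].

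For (iii), the Poincaré inequality and the Mecke formula [Last and Penrose (2018), Theorems 18.7 and 4.1] give
$$\operatorname{Var}Z\le\mathbb E\int_A(Z(\Pi)-Z(\Pi+\delta_p))_+^2dp+\mathbb E\sum_{p\in\Pi\cap A}(Z(\Pi)-Z(\Pi-\delta_p))_+^2 .$$
Evaluating the perturbed suprema at approximate maximizers for $Z(\Pi)$ bounds this by $\sup_g\int_Ag^2+\mathbb E\sup_g\Pi_Ag^2$. Now use $g^2\le\|\mathscr G\|_\infty|g|$ and (ii). ∎

## 5. An application to series regression

Duffy (2016) points to the design matrix of a series estimator as a natural use for uniform laws. The relevant classes grow with $n$, so Theorem 3.2 is the appropriate tool.

Let $\mathbf s_n$ be a vector of $k_n$ orthonormal Borel functions vanishing outside $[-M,M]$. Suppose that
$$\theta_n:=n^{-1}\log(k_n+1)\sup_a\|\mathbf s_n(a)\|^2\to0 .$$
Then, in operator norm,
$$\Big\|\frac1n\sum_{t=1}^n(\mathbf s_n\mathbf s_n')(x_t/d_n)-\int(\mathbf s_n\mathbf s_n')(a)\,\mathcal L_n(a,1)\,da\Big\|=o_p(1). \tag{5.1}$$

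To see this, take $\mathscr G_n=\{d_n^{-1}(\gamma'\mathbf s_n(\cdot/d_n))^2:\|\gamma\|=1\}$ and $S_n=[-Md_n,Md_n]$. Then $\|\mathscr G_n\|_1=1$ and $\|\mathscr G_n\|_\infty=o(e_n)$. For vectors $s_i\in\mathbb R^k$, Rudelson (1999) shows that
$$\mathbb E\Big\|\sum\sigma_is_is_i'\Big\|\lesssim\log^{1/2}(k+1)\max_i\|s_i\|\,\Big\|\sum s_is_i'\Big\|^{1/2}.$$
With Lemma 4.1(ii), this gives $R_n(S_n)\lesssim\theta_n^{1/2}(1+R_n(S_n))^{1/2}$. Hence $R_n(S_n)\to0$, and Theorem 3.2(i) yields (5.1).

For bases with $\sup_a\|\mathbf s_n(a)\|^2\lesssim k_n$, such as splines and wavelets, it suffices that $k_n\log k_n=o(n)$. This is the condition used for independent regressors by Belloni et al. (2015).

## 6. Proof of Theorem 3.1

Normalize so that $\|\mathscr F\|_1\le1$, and take
$$\mathscr G_n:=\{h^{-1}f((\cdot-y)/h):f\in\mathscr F,\ y\in\mathbb R,\ h\in\mathscr H_n\}. \tag{6.1}$$

**Lemma 6.1.** *If $\max_{u\le n}\Delta_n(\mathbb R,u)=o_p(1)$, then* (3.2) *holds, as does* (3.1) *in $\ell_\infty(\mathscr F\times\mathbb R\times[0,1])$. The uniform law holds if and only if $\Delta_n(\mathbb R,n)=o_p(1)$.*

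*Proof.* For $g=h^{-1}f((\cdot-d_na)/h)$, we have $e_n^{-1}\mathcal S_{\lfloor nr\rfloor}g=\mathcal L_n^f(a,h,r)$. By Proposition 4.1 and Assumptions 2 and 3,
$$e_n^{-1}\Lambda_{\lfloor nr\rfloor}g=\int f(u)\mathcal L_n(a+hu/d_n,r)\,du=\mathcal L_n(a,r)\int f+o_p(1)$$
uniformly. This proves everything except "only if".

Suppose that the uniform law holds. Select $h_n\in\mathscr H_n$ measurably so that the error at $h=h_n$ is at least $\frac12(\Delta_n(\mathbb R,n)\wedge1)$. The limit in (3.1) is uniformly continuous in $a$, uniformly in $f$. Hence, as $n\to\infty$ and then $\delta\to0$, $\mathcal L_n^f(\cdot,h_n,1)$ is uniformly close in probability to its convolution with $\varphi_\delta$. For fixed $\delta$, that convolution equals
$$\frac1n\sum_{t=1}^n\int f(u)\varphi_\delta\Big(\frac{x_t-h_nu}{d_n}-a\Big)du=\frac1n\sum_{t=1}^n\varphi_\delta\Big(\frac{x_t}{d_n}-a\Big)\int f+o(1),$$
uniformly in $(f,a)$. The same holds for $\mathcal L_n(\cdot,1)\int f$. The two processes therefore differ by $o_p(1)$, and $\Delta_n(\mathbb R,n)=o_p(1)$. ∎

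For bounded $\mathscr F$ and $I\subset[1,2]$, let $Z^I(\lambda):=Z([0,1]\times(0,\lambda],\mathscr F[I])$. By subadditivity and Lemma 4.1(iii), as $\lambda\to\infty$,
$$Z^I(\lambda)/\lambda\to\gamma(I):=\inf_{\lambda>0}\mathbb EZ^I(\lambda)/\lambda\quad\text{in }L^2 . \tag{6.2}$$
A Poisson sample of rate $m$ and an i.i.d. sample of size $m$ can be coupled to differ by $O(m^{1/2})$ points on average. So $\mathscr F[I]$ is Glivenko–Cantelli if and only if $\gamma(I)=0$.

### 6.1. Proof of part (i)

By Lemma 6.1 and Theorem 3.2(ii), $\mathscr F$ is bounded and $R_n:=R_n([0,d_n])\to0$. Write $\lambda_n:=e_n\underline h_n$ and $I_n:=[1,2\wedge(\overline h_n/\underline h_n)]$.

*Condition* (G). Restricting the Poisson sample to $[0,\underline h_n]$ and rescaling gives
$$\gamma(I_n)\le\mathbb EZ^{I_n}(\lambda_n)/\lambda_n\le2R_n .$$
Thus $\gamma(\{1\})=0$. If $I_n$ is nondegenerate, finitely many sets $cI_n$ with $c\in[1,2]$ cover $[1,2]$. Rescaling shows that $\gamma(cI_n\cap[1,2])\le c\gamma(I_n)$. By (6.2), the value of $\gamma$ on a finite union is the maximum of its values on the pieces. Hence $\gamma([1,2])\le4R_n$. If $I_n$ is nondegenerate for infinitely many $n$, it follows that $\gamma([1,2])=0$.

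*Condition* (B). Suppose that $\lambda_n\le C\log n$ along a subsequence. After a translation, some $f\in\mathscr F$ has $|f|\ge c$ on a set $E\subset[0,1)$ of positive measure $|E|$. Let $\mathscr T$ be its translates, $T:=d_n/\underline h_n=n/\lambda_n$ and $\lambda^*:=\log n/(2|E|)$. By rescaling and Lemma 4.1,
$$\mathfrak R([0,T]\times(0,\lambda^*],\mathscr T)\le2(\lambda_n+\lambda^*)R_n=o(\log n). \tag{6.3}$$

Multiply the signs over the disjoint sets $E+k$ by further independent signs, one for each $k$. Jensen's inequality then bounds the left side of (6.3) below by
$$\mathbb E\max_{0\le k\le T-1}\Big|\sum_{x\in E+k}\sigma f(x-k)\Big| .$$
In $E+k$, the numbers of points at which $\sigma$ agrees and disagrees with the sign of $f(x-k)$ are independent Poisson variables of mean $\frac14\log n$. With probability at least $\frac12n^{-1/4}$, none disagree and at least $\frac18\log n$ agree. There are at least $n^{1/2}$ independent trials, so the maximum is at least $\frac c8\log n$ w.p.a.1. This contradicts (6.3). ∎

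### 6.2. Proof of part (ii)

Put $h^{(k)}:=2^k\underline h_n$, for the $O(\log n)$ integers $k\ge0$ with $h^{(k)}\le\overline h_n$. Call the intervals $[lh^{(k)},(l+1)h^{(k)})$ *cells of level $k$*. Let $S_n$ be the smallest union of cells of the top level containing $[-n^{2/\beta},n^{2/\beta}]$.

By (2.1), $S_n$ contains the support of $\Lambda_n$ w.p.a.1. Also $\|\mathscr G_n\|_\infty=o(e_n)$. In view of Theorem 3.2(i) and Lemma 6.1, it suffices to prove $R_n(S_n)\to0$.

Fix $M\geq 1$ and let $F_M(x):=F(x)\{1\wedge(|x|-M+1)_+\}$. Consider $g=h^{-1}f((\cdot-y)/h)$ with $h\in[h^{(k)},2h^{(k)}]$. At most $4M+2$ cells of level $k$ meet $[y-Mh,y+Mh]$. On all other cells, $|f|$ is bounded by $F_M$. Hence
$$e_n^{-1}|\tilde\Pi_{S_n\times(0,e_n]}g|\le(4M+2)\max_{k,l}\frac{Z_{kl}}{e_nh^{(k)}}+V(y,h)+\int F_M . \tag{6.4}$$
Here $V(y,h):=(e_nh)^{-1}\Pi_{S_n\times(0,e_n]}F_M((\cdot-y)/h)$, and the maximum is over the polynomially many cells in $S_n$. Each $Z_{kl}$ is distributed as $Z^*(e_nh^{(k)})$, where $Z^*(\lambda):=Z([0,1]\times(0,\lambda],\mathscr F^*)$.

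Given $\delta>0$, (G) provides $\lambda_0$ with $\mathbb EZ^*(\lambda)\le\delta\lambda/2$ for $\lambda\geq\lambda_0/2$. For $\lambda\ge\lambda_0$, $Z^*(\lambda)$ is bounded by a sum of $\lceil\lambda/\lambda_0\rceil$ independent copies of $Z^*(\lambda')$, where $\lambda'=\lambda/\lceil\lambda/\lambda_0\rceil\in[\lambda_0/2,\lambda_0]$. These have uniformly bounded exponential moments. Bernstein's inequality gives
$$\mathbb E(Z^*(\lambda)/\lambda-\delta)_+\lesssim e^{-c\lambda}.$$
By (B), the maximum in (6.4) tends to zero in mean.

For $\theta=1/\|F\|_\infty$, the inequality $e^u-1\le2u$ on $[0,1]$ gives $\mathbb Ee^{\theta e_nhV}\le\exp(2\theta e_nh\int F_M)$. So by (B),
$$\sup_{y,h}\mathbb E\Big(V(y,h)-2\int F_M-\delta\Big)_+=O(n^{-C})\quad\text{for every }C. \tag{6.5}$$

To pass to the supremum of $V$, write the functions concerned as $x\mapsto bF_M(bx-y')$, with $b=1/h\le n$ and $x\in S_n$. Since $F_M$ is Lipschitz and integrable, each set $\{F_M>n^{-C}\}$ is covered by polynomially many unit intervals. For any $C'$, these functions are therefore bounded by $n^{-C'}$ unless $y'$ lies in a union of polynomially many unit intervals. They are also Lipschitz in $(b,y')$, with a polynomial constant. So zero and polynomially many of them approximate all the others to within $n^{-C'}$ on $S_n$.

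The resulting error in $\sup V$ has mean at most $|S_n|n^{-C'}$, which vanishes for large $C'$. By (6.5), $\mathbb E\sup V\le2\int F_M+o(1)$. Thus $\limsup R_n(S_n)\le3\int F_M$, and we let $M\to\infty$. ∎

## 7. Proof of Theorem 3.2

### 7.1. Sufficiency

Take $L=K$, $i\in\{0,\dots,K-1\}$ and $U_j=x_{t_{j+1}}-z_{t_j,t_{j+1}}$, so that $y_j=x_{t_{j+1}}$. Apply (4.2) to the functions $g\mathbf 1_{S_n}$.

For fixed $\delta$, only finitely many sets $A^\pm_\omega$ occur, and their parts above $S_n$ lie in $S_n\times(0,Ce_n]$. By Lemma 4.1, the suprema over $g$ of the two Poisson terms in (4.2) have mean $O(e_nR_n(S_n))=o(e_n)$. Since $\delta$ is arbitrary,
$$\max_{J\le J_n}\sup_{g\in\mathscr G_n}\Big|\sum_{j<J}(g\mathbf 1_{S_n})(x_{t_{j+1}})-K^{-1}\Lambda_{t_J}(g\mathbf 1_{S_n})\Big|=o_p(e_n).$$
This statement concerns only the law of $\{x_t\}$, so we may sum it over $i$. Fewer than $K$ observations are omitted, each contributing $o(e_n)$. Also $|\Lambda_u-\Lambda_{t_J}|\le K$ when $|u-t_J|\le K$. This proves (i).

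For the implication "$\Leftarrow$" in (iii), translation invariance and Lemma 4.1(i) give $R_n([-Md_n,Md_n])\to0$ for every $M$. The unit square contains exactly one Poisson point with probability $1/e$, so $e_nR_n([0,d_n])\ge(\|\mathscr G_n\|_\infty-1)/e$ for large $n$. Part (i) therefore applies, and we let $M\to\infty$. The implication "$\Rightarrow$" is contained in (ii).

### 7.2. Splitting a block of innovations

The next construction is a variant of the splitting technique of Nummelin (1978).

**Lemma 7.1.** *There exist an integer $L$, a number $\eta>0$, a finite measure $\kappa\ge0$, and a variable $U$, uniform on a bounded interval and defined on an extension of the probability space, with the following properties.*

(i) *$(U,\varepsilon_1,\dots,\varepsilon_L)$ is independent of the other innovations, and $U$ is independent of $(\varepsilon_1,\dots,\varepsilon_K)$.*

(ii) *$\kappa^{*K}$ has a regular density.*

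(iii) *With $y:=z_{0,L}+U$ and $\mu:=\eta\delta_0+\kappa$, there are bounded Borel functions $w_s\ge0$ such that $\mathbb Ew_s(\cdot,U)\le p_s$ a.e. and, almost surely,*
$$\sum_{s=K}^{L+K-1}\mathbb P(x_s\in dx\mid\mathcal F_0,U)=(\delta_y*\mu)(dx)+\sum_{s=K}^{L+K-1}w_s(x-z_{0,s},U)\,dx. \tag{7.1}$$

*The same holds, with the same $\mu$ and $w_s$, when time is shifted forward.*

*Proof.* Let $L\ge3K$, to be chosen below, and put $W_s:=x_s-z_{0,s}$. Write $W_L=W'+W''$, where $W'$ collects the terms with index in $V:=\{K+1,\dots,2K\}$. Then $W'$ has a continuous density $p'$. Choose nondegenerate bounded intervals $I,I''$ and $c>0$ such that $\mathbb P(W''\in I'')>0$ and $p'(u-u'')\ge c$ on $I\times I''$.

Given the innovations, draw $\zeta\in\{0,1\}$, equal to one with probability
$$c\,\mathbf 1_I(W_L)\mathbf 1_{I''}(W'')/p'(W').$$
Let $U:=W_L$ if $\zeta=1$. Otherwise, let $U$ be an independent uniform variable on $I$. For bounded $\chi$, and any bounded function $\Phi$ of $(\varepsilon_t)_{t\notin V}$, integrating out $W'$ gives
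$$\mathbb E[\zeta\Phi\chi(W_L)]=c\,\mathbb E[\Phi\mathbf 1_{I''}(W'')]\int_I\chi .$$
So $U$ is uniform on $I$ and independent of $(\zeta,(\varepsilon_t)_{t\notin V})$, and $\eta:=\mathbb P(\zeta=1)>0$. This proves (i).

We now split each term on the left of (7.1) according to $\zeta$. The part with $\zeta=0$ has a density bounded by $p_s(\cdot-z_{0,s})$. The part with $\zeta=1$ is $\eta\delta_y$ when $s=L$. Because $U$ is uniform, this part has a bounded density whenever $(W_s,W_L)$ has a bounded joint density. That is the case for $K\le s\le L-K$, as one sees by conditioning on $\mathcal F_s$. There remain the indices with $m:=|s-L|\in\{1,\dots,K-1\}$.

*Case 1: infinitely many $\phi_k$ are nonzero.* Up to the order of its coordinates, $(W_s,W_L)$ is a linear combination of distinct innovations with coefficient vectors $(a_l,a_{l-m})$, $0\le l<s\vee L$. Here $a_l:=0$ for $l<0$.

These vectors do not eventually lie on one line. If they did, $a_l/a_{l-m}\to1$ would make $\{a_l\}$ eventually periodic. Then $a_l/a_{l-1}\to1$ would make it eventually constant, contrary to hypothesis.

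For large $L$, the vectors thus include $K$ disjoint linearly independent pairs. Each pair contributes to the characteristic function a factor lying in $L^K(\mathbb R^2)$. By Hölder's inequality, $(W_s,W_L)$ has a bounded density. We take $\kappa=0$.

*Case 2: $\phi_k=0$ for all $k>q$.* Take $L\ge3K+q$. Then $x_s-x_L$ depends only on $(\varepsilon_t)_{t>2K}$, and $x_L=y$ when $\zeta=1$. The part with $\zeta=1$ is therefore $\delta_y*\kappa_s$, where $\kappa_s:=\mathbb P(x_s-x_L\in\cdot\,,\zeta=1)$. We take $\kappa:=\sum_s\kappa_s$.

Each $\kappa_s$ is dominated by the law of a nontrivial linear combination of innovations. A convolution of $K$ such laws has a regular density, which gives (ii).

In both cases $\mathbb Ew_s(\cdot,U)$ is a component of the law of $W_s$, and so is at most $p_s$. Nothing in the argument changes under a shift of time. ∎

### 7.3. Necessity

Suppose that $\Delta_n(\mathbb R,n)=o_p(1)$, and write $b_n:=\|\mathscr G_n\|_\infty$. For a finite signed measure $\rho$, put $g^\rho(x):=\int g(x+u)\rho(du)$.

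*Step 1: $b_n=o(e_n)$.* By translation invariance, $\Delta_n(\mathbb R,n)$ depends only on the increments of the sample. Its law is therefore unchanged if it is computed from $x_2,\dots,x_{n+1}$. Subtracting the two sums and using $|\varphi*g|\le1$, we obtain
$$\sup_{g\in\mathscr G_n}|g(x_1)-g(x_{n+1})|=o_p(e_n).$$
For any deterministic $g_n\in\mathscr G_n$, it follows that $g_n(0)-g_n(x_{n+1}-x_1)=o_p(e_n)$. By (8.1) below, $x_{n+1}-x_1$ has a density bounded by $C/d_n$, so $\mathbb E|g_n(x_{n+1}-x_1)|\to0$. Hence $g_n(0)=o(e_n)$ for every such sequence, which proves the claim.

*Step 2: the coupling.* Take $L$ from Lemma 7.1 and $t_j=jL$, attach a copy $U_j$ of $U$ to each block, and apply Proposition 4.3.

Since $\mathcal L(\cdot,1)$ is continuous with unit integral, there are $a'<a''$ and $c>0$ such that
$$E_n:=\Big\{\inf_{a\in[a',a'']}\mathcal L_n(a,1)>2cL\Big\}$$
satisfies $\liminf\mathbb P(E_n)>0$. Put
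$$A:=[a'd_n,a''d_n]\times(0,ce_n],\qquad Z_n:=Z(A,\mathscr G_n),\qquad m_n:=e_n+\mathbb EZ_n .$$
Below, sums over $j$ run over $j<J_n$. An estimate holds "on $E_n$" if it holds after multiplication by $\mathbf 1_{E_n}$.

Let $g'$ be any random function determined by $\Pi\cap A$, with $\|g'\|_1\le C$ and $\|g'\|_\infty\le Cb_n$. We claim that
$$\sum_jg'(y_j)=L^{-1}\Lambda_ng'+\tilde\Pi_Ag'+o_p(e_n)\quad\text{on }E_n. \tag{7.2}$$
Indeed, on $E_n$ and for small $\delta$, the function $\omega$ in (4.2) satisfies $A\subset A_\omega^-$. Fix one of the finitely many $\omega$ with this property. Given $\Pi\cap A$, the variables $\tilde\Pi_{A_\omega^-\setminus A}g'$ and $\tilde\Pi_{A_\omega^+\setminus A_\omega^-}|g'|$ are centred, with variance $O(b_ne_n)=o(e_n^2)$. So (7.2) follows from (4.2) on letting $\delta\to0$.

Now define
$$T_jg':=\sum_{s=K}^{L+K-1}g'(x_{t_j+s}),\qquad q_j(x):=\sum_{s=K}^{L+K-1}w_s(x-z_{t_j,t_j+s},U_j).$$
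The variable $T_jg'$ is $\mathcal H_{j+2}$-measurable, and involves only the first $K-1$ entries of $B_{j+1}$. By Proposition 4.3(i) and Lemma 7.1(i), those entries retain their unconditional law given $\mathcal H_{j+1}$. Since $g'$ is $\mathcal H_j$-measurable, (7.1) yields
$$\mathbb E[T_jg'\mid\mathcal H_j]=(g')^\mu(y_j)+\int g'q_j. \tag{7.3}$$
Comparing total masses in (7.1) shows that $\sum_s\int\mathbb Ew_s(\cdot,U)=L-\mu(\mathbb R)$. Apply (4.1) for each $s$, with $\mathcal A_j$ generated by $\mathcal F_0$ and $(U_l,B_l)_{l<j}$. This gives
$$\int g'\sum_jq_j=\{1-\mu(\mathbb R)/L\}\Lambda_ng'+o_p(e_n). \tag{7.4}$$

*Step 3: deconvolution.* Choose $g\in\mathscr G_n$, as a measurable function of $\Pi\cap A$, with $|\tilde\Pi_Ag|\ge Z_n-1$. Let
$$\rho:=\eta^{-1}\sum_{l=0}^{K-1}(-\kappa/\eta)^{*l},\qquad\nu:=(\kappa/\eta)^{*K}.$$
As $K$ is even, $\mu*\rho=\delta_0-\nu$, and so $(g^\rho)^\mu=g-g^\nu$.

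The measure $\nu$ has a regular density. Applying (4.1) to this density shifted by $y_j$ gives
$$\sum_jg^\nu(y_j)=L^{-1}\nu(\mathbb R)\Lambda_ng+o_p(e_n).$$
The asymptotic equicontinuity of $\mathcal L_n$ gives $\Lambda_ng^\rho=\rho(\mathbb R)\Lambda_ng+o_p(e_n)$. Combine these with (7.2)–(7.4) and the identity $\mu(\mathbb R)\rho(\mathbb R)=1-\nu(\mathbb R)$. The multiples of $L^{-1}\Lambda_ng$ cancel, leaving
$$\sum_j\mathbb E[T_jg^\rho\mid\mathcal H_j]=\Lambda_ng^\rho+\tilde\Pi_Ag+o_p(e_n)\quad\text{on }E_n. \tag{7.5}$$

*Step 4: fluctuations.* The sums of $T_jg^\rho-\mathbb E[T_jg^\rho\mid\mathcal H_j]$ over even and over odd $j$ are martingales. Put $\bar g:=|g|^{|\rho|}$, so that $|g^\rho|\le\bar g$. By (7.2)–(7.4), their conditional variances are bounded on $E_n$ by
$$Cb_n\sum_j\mathbb E[T_j\bar g\mid\mathcal H_j]=Cb_n\{\tilde\Pi_A\bar g^\mu+O_p(e_n)\}.$$
Translation invariance and Lemma 4.1(ii) give $|\tilde\Pi_A\bar g^\mu|\lesssim Z(A,|\mathscr G_n|)=O_p(m_n)$. The conditional variances are thus $o_p(m_n^2)$ on $E_n$.

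A martingale $M$ started at zero satisfies $\mathbb P(|M|>x,\langle M\rangle\le y)\le y/x^2$. So both martingales are $o_p(m_n)$ on $E_n$. Also $\sum_jT_jg^\rho=\mathcal S_ng^\rho+O(b_n)$. Hence (7.5) gives
$$(\mathcal S_n-\Lambda_n)g^\rho=\tilde\Pi_Ag+o_p(m_n)\quad\text{on }E_n .$$

*Step 5: conclusion.* By translation invariance, the left side is at most $|\rho|(\mathbb R)\,e_n\Delta_n(\mathbb R,n)=o_p(e_n)$ in absolute value. Therefore $Z_n=o_p(m_n)$ on $E_n$.

On the other hand, Lemma 4.1(iii) and Step 1 give $Z_n=\mathbb EZ_n+o_p(m_n)$. Since $\liminf\mathbb P(E_n)>0$, we must have $\mathbb EZ_n=o(m_n)$, that is, $\mathbb EZ_n=o(e_n)$. A bounded number of translates of $A$ cover $[0,d_n]\times(0,e_n]$, so $R_n([0,d_n])\to0$. ∎

## 8. Results preliminary to the proofs of Propositions 4.1–4.3

As in Duffy (2016), we decompose sums according to the horizon at which their terms are predicted. Here the horizons are dyadic and the moments are integrated over space.

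Fix a regular $w$ and $s\ge0$. For $t\ge k\ge0$, let
$$Y_t^k(x):=\mathbb E[w(x-z_{t,t+s})\mid\mathcal F_{t-k}],$$
and let $Y_t^k:=0$ for $t<k$. For $t\ge k$, $Y_t^k$ is a shift of the convolution of $w$ with the law of $\sum_{l=s}^{s+k-1}a_l\varepsilon_l$. The following is a version of Lemma 9.2(i) in Duffy (2016).

**Lemma 8.1.** *There is $\gamma>0$ such that*
$$\|p_k\|_\infty\lesssim d_k^{-1}\ \ (k\ge K),\qquad Y_t^k\lesssim d_k^{-1},\qquad|Y_t^k(x+u)-Y_t^k(x)|\lesssim|u|d_k^{-2}+e^{-\gamma k}. \tag{8.1}$$
*If $w=\varphi$, the term $e^{-\gamma k}$ may be omitted.*

*Proof.* For bounded $k$ the claims are trivial. For large $k$, the relevant Fourier transforms are bounded by a multiple of $\chi_k(\lambda):=\prod_{k/2\le l<k}|\psi(a_l\lambda)|$. In this product, $|a_l|/c_k$ is bounded above and below.

The function $-\log|\psi|$ is regularly varying at zero with index $\alpha$ [Ibragimov and Linnik (1971), Theorem 2.6.5], and $-k\log|\psi(c_k/d_k)|\to1$. For small $\delta$, Potter's bounds [Bingham, Goldie and Teugels (1987), Theorem 1.5.6] give
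$$\chi_k(\lambda)\le\exp(-c|d_k\lambda|^{\alpha/2}),\qquad d_k^{-1}\le|\lambda|\le\delta/c_k .$$
For $|\lambda|>\delta/c_k$, each factor is at most $e^{-c}$, since a convolution power of the law of $\varepsilon_0$ has a density. Apply Hölder's inequality to $K$ of the factors and this bound to the others. The integral of $\chi_k$ over this range is then $O(e^{-\gamma k})$. Thus
$$\int\chi_k\lesssim d_k^{-1},\qquad\int(|u\lambda|\wedge1)\chi_k(\lambda)\,d\lambda\lesssim|u|d_k^{-2}+e^{-\gamma k},$$
and (8.1) follows by Fourier inversion. For $w=\varphi$, use $|\lambda\hat\varphi(\lambda)|\lesssim|\lambda|\wedge1$ to bound the derivative of $Y^k_t$ by $Cd_k^{-2}$. ∎

**Lemma 8.2.** *Let $T\subset\{0,\dots,n\}$, $0\le k\le n$, and*
$$D^k:=\max_{u\le n}\Big|\sum_{t\in T,\,t\le u}(Y_t^k-Y_t^{2k\vee1})\Big| .$$
*For every integer $m\ge1$,*
$$\int\mathbb E\Big(\sum_{t\in T}Y_t^0\Big)^m dx\le C_md_ne_n^m,\qquad\int\mathbb E(D^k)^{2m}dx\le C_md_n(e_ke_n)^m .$$

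*Proof.* Suppose that $Y_t\geq0$ is adapted to a filtration $\{\mathcal G_t\}$, and that $\sum_{t'\ge t}\mathbb E[Y_{t'}\mid\mathcal G_t]\le b$ for all $t$. Ordering the indices and conditioning successively gives Kac's bound
$$\mathbb E\Big(\sum Y_t\Big)^m\le m!\,b^{m-1}\,\mathbb E\sum Y_t. \tag{8.2}$$
For $Y_t^0$ we may take $b=C\sum_{l\le n}d_l^{-1}\lesssim e_n$. Since $\int\sum_tY_t^0\lesssim n=d_ne_n$, the first claim follows.

Now let $k\ge1$, and let $\sum'$ denote summation over those $t\in T$ in one residue class modulo $k$. By (8.1) and Potter's bounds, (8.2) applies to $\sum'Y_t^k$ and to $\sum'Y_t^{2k}$ with
$$b=C\sum_{1\le l\le n/k}d_{lk}^{-1}\lesssim e_n/k .$$
There are at most $n/k$ nonzero terms, so
$$\int\mathbb E\Big(\sum\nolimits'(Y_t^k+Y_t^{2k})\Big)^mdx\le C_md_n(e_n/k)^m .$$

Within the residue class, the terms $Y_t^k-Y_t^{2k}$ with $t\ge2k$ are martingale differences for the filtration $\mathcal F_{t-k}$. The only other nonzero term serves as an initial value. The sum of squares of all these terms is at most $Cd_k^{-1}\sum'(Y_t^k+Y_t^{2k})$.

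By the Burkholder and Doob inequalities, the maximal partial sum has norm at most $C_md_n^{1/2m}(e_n/kd_k)^{1/2}$ in $L^{2m}(\mathbb P\times dx)$. Adding over the $k$ classes proves the second claim. For $k=0$ the argument is the same, with a single class. ∎

## 9. Proofs of Propositions 4.1–4.3

*Proof of Proposition 4.1.* Take $w=\varphi$, $s=0$ and $T=\{1,\dots,n\}$, so that $Y_t^0=\varphi(\cdot-x_t)$. By Lemma 8.1, $D^k$ is Lipschitz with constant $Cnd_k^{-2}$.

A nonnegative function $D$ with Lipschitz constant $\ell$ satisfies $\|D\|_\infty^{2m+1}\le(2m+1)\ell\int D^{2m}$. So Lemma 8.2 gives
$$\mathbb E\|D^k/e_n\|_\infty^{2m+1}\le C_m(d_n/d_k)^2(e_k/e_n)^m .$$
For large $m$, Potter's bounds yield $\mathbb E\|D^k\|_\infty\lesssim e_n((k\vee1)/n)^\theta$ with $\theta>0$. Let $k^*$ be the power of two in $(\delta n/2,\delta n]$. Summing over $k=0,1,2,4,\dots,k^*/2$, we find
$$\mathbb E\sup_{a,r}\Big|\mathcal L_n(a,r)-e_n^{-1}\sum_{t\le nr}Y_t^{k^*}(d_na)\Big|\lesssim\delta^\theta .$$
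By Lemma 8.1, the approximating process is bounded by a constant $C_\delta$, and its increments are at most $C_\delta(|a-a'|+|r-r'|+n^{-1})$. Hence $\mathcal L_n$ is bounded in probability and asymptotically uniformly equicontinuous.

Next, finite-dimensional convergence gives
$$\limsup_n\mathbb E\int_{|a|>M}\mathcal L_n(a,1)\,da\le\int_0^1\mathbb P(|X(r)|\ge M)\,dr,$$
which vanishes as $M\to\infty$. By equicontinuity and monotonicity in $r$, the supremum of $\mathcal L_n$ over $|a|>M$ is then small in probability. So $\mathcal L_n$ is asymptotically tight, and its limit points are continuous and vanish at infinity.

For bounded Lipschitz $\chi$,
$$\int\chi(a)\mathcal L_n(a,r)\,da=\int_0^r\chi(X_n(u))\,du+o(1).$$
By dominated convergence, all joint moments of these bounded variables converge to those of $\int_0^r\chi(X(u))\,du$. Thus, for any limit point $\mathcal L'$, the measures $\mathcal L'(a,r)\,da$ have the joint law of the occupation measures of $X$. This gives the existence of $\mathcal L$ and identifies the limit. ∎

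*Proof of Proposition 4.2.* Take $T=\{t_j:j<J_n\}$. The terms $q_j-Y_{t_j}^0$ are martingale differences. The Burkholder–Rosenthal inequality [Hall and Heyde (1980), Theorem 2.11] and Lemma 8.2 give
$$\int\mathbb E\max_J\Big|\sum_{j<J}(q_j-Y_{t_j}^0)\Big|^{2m}dx\le C_m\int\mathbb E\Big[\Big(\sum_jY_{t_j}^0\Big)^m+\sum_jY_{t_j}^0\Big]dx\le C_md_ne_n^m .$$
This maximum is therefore negligible, and it suffices to treat $Q_J:=\sum_{j<J}Y_{t_j}^0$.

Let $k$ be the power of two in $(n^{1-\beta/8}/2,n^{1-\beta/8}]$, and let $b:=d_n^{2/(2+\beta)}$. Summing the bounds of Lemma 8.2 over the dyadic horizons below $k$ shows that $\max_J|Q_J-\sum_{j<J}Y_{t_j}^k|$ is negligible. By (8.1),
$$\sum_j\|Y_{t_j}^k-\varphi_b*Y_{t_j}^k\|_\infty\lesssim n(bd_k^{-2}+e^{-\gamma k})=o(e_n),$$
because $\beta/4<\beta/(2+\beta)$. Hence $\max_J|Q_J-\varphi_b*Q_J|$ is negligible. The same argument, with $w=\varphi$ and $s=0$, shows that $\max_{u\le n}|\Lambda_u-\varphi_b*\Lambda_u|$ is negligible.

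Finally, $|\varphi_b(x)-\varphi_b(x')|\le b^{-1-\beta}|x-x'|^\beta$. For $t_j<t\le t_{j+1}$, it follows that
$$\Big\|\varphi_b*Y_{t_j}^0-(\varphi_b*\varphi)(\cdot-x_t)\int w\Big\|_\infty\lesssim b^{-1-\beta}(1+|z_{t_j,t_j+s}-x_t|^\beta).$$
By (2.1), we obtain
$$\mathbb E\max_J\Big\|\varphi_b*Q_J-L^{-1}\varphi_b*\Lambda_{t_J}\int w\Big\|_\infty\lesssim1+nb^{-1-\beta}=o(e_n).$$
This proves negligibility. Then (4.1) follows from the bound $\int|g|D\le\delta e_n\|g\|_1+\|g\|_\infty\int(D-\delta e_n)_+$. ∎

*Proof of Proposition 4.3.* We use the following fact from Popov and Teixeira (2015), Section 4. Let $p$ be a probability density, and let $\xi$ be the least number such that some point of $\Pi$ lies on or below the graph of $\xi p$. Almost surely there is exactly one such point, $(y,\xi p(y))$. The variable $\xi$ is standard exponential, and $y$ has density $p$. The other points, each lowered by $\xi p(x)$, form a copy of $\Pi$. These three objects are independent.

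Start from $\Pi$ and an independent sequence $(\varepsilon_t)_{t\le t_0}$. At step $j$, apply this fact to the remaining points with $p=w(\cdot-z_{t_j,t_{j+1}})$. This defines $\xi_j$, $y_j$ and hence $U_j$. Then draw $B_j$ from its conditional law given $U_j$, using fresh independent randomness. By induction the variables have the required law, and (i) holds.

Let $\mathcal A_j$ be generated by $\mathcal F_{t_0}$ and $(\xi_l,U_l,B_l)_{l<j}$, and put
$$G_J:=\sum_{j<J}\xi_jw(\cdot-z_{t_j,t_{j+1}}).$$
The points of $\Pi$ on or below the graph of $G_J$ are exactly $\mathcal P_J:=\{(y_j,G_{j+1}(y_j)):j<J\}$. Given $\mathcal A_J$, the points above that graph form a unit rate Poisson process there. By Proposition 4.2, $\max_{J\le J_n}|G_J-L^{-1}\Lambda_{t_J}|$ is negligible.

We claim that w.p.a.1, for all $J\le J_n$,
$$\Pi\cap\{v\le L^{-1}\Lambda_{t_J}(x)-\delta e_n\}\subset\mathcal P_J\subset\Pi\cap\{v\le L^{-1}\Lambda_{t_J}(x)+\delta e_n\}. \tag{9.1}$$

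Given $\mathcal A_J$, the number of points violating the first inclusion has mean $\int(L^{-1}\Lambda_{t_J}-G_J-\delta e_n)_+$. All these means are at most $n^{-2}$ w.p.a.1. A union bound over $J$ gives the first inclusion.

For the second, the $\mathcal A_j$-measurable sets $\{G_j>L^{-1}\Lambda_{t_j}+\delta e_n/2\}$ all have measure at most $n^{-2}$ w.p.a.1. Given $\mathcal A_j$, $y_j$ has a bounded density. So w.p.a.1 no $y_j$ falls in the corresponding set. Also $\|w\|_\infty\max_{j<J_n}\xi_j\le\delta e_n/2$ w.p.a.1. Thus $G_{j+1}(y_j)\le L^{-1}\Lambda_{t_j}(y_j)+\delta e_n$ for all $j<J_n$. As $\Lambda_u$ increases with $u$, the second inclusion follows.

By Proposition 4.1, there is a finite set $\mathscr W$ such that, for large $n$ and with probability at least $1-\delta/2$, every $L^{-1}\mathcal L_n(\cdot,r)$ is uniformly within $\delta$ of some $\omega\in\mathscr W$. Then (9.1) gives $\Pi\cap A_\omega^-\subset\mathcal P_J\subset\Pi\cap A_\omega^+$, whence
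$$\Big|\sum_{j<J}g(y_j)-\Pi_{A_\omega^-}g\Big|\le\Pi_{A_\omega^+\setminus A_\omega^-}|g|\le\tilde\Pi_{A_\omega^+\setminus A_\omega^-}|g|+4\delta e_n\|g\|_1 .$$
The height of $A_\omega^-$ differs from $L^{-1}\Lambda_{t_J}$ by at most $3\delta e_n$, and (4.2) follows. ∎
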